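\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rk}{rk}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Sph}{\mathbb S}
\newcommand{\fS}{\mathfrak S}

\title[Links and Cosets of Parabolic Subgroups]{On Links and Cosets of Parabolic Subgroups\\ of Symplectic Reflection Groups}
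\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bellamy, Schmitt and Thiel proved that parabolic subgroups of a finite symplectic reflection group \(G\leq\Sp(V)\) are generated by reflections. Equivalently, every stratum of \(V/G\) of complex codimension \(d\geq4\) has a simply connected link. We prove that the link is \((d-3)\)-connected if \(G\) is irreducible, and give the corresponding bound for reducible groups. These bounds are sharp for every \(d\).

We deduce that the poset of cosets of proper parabolic subgroups has the homotopy type of a wedge of spheres of top dimension. In particular, each parabolic subgroup has a presentation on its reflections in which every relation comes from a parabolic subgroup of rank at most four.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A finite group \(G\leq\Sp(V)\) is a symplectic reflection group if it is generated by elements \(s\) with \(\rk(s-1)=2\), which we simply call reflections. Cohen classified these groups in \cite{Cohen80}, and asked whether Steinberg's Theorem \cite{Steinberg64} extends to them. Bellamy, Schmitt and Thiel \cite[Theorem 1.1]{BST} proved that it does: every \emph{parabolic subgroup} \(G_v\), \(v\in V\), is again a symplectic reflection group. The parabolic subgroups and their normalizers have since been listed by R\"ohrle and Schmitt \cite{RS}.

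This theorem has a topological meaning. For \(P\leq G\), let \(V_P\) be the \(P\)-invariant complement of the fixed space \(V^P\), and call \(\rk P:=\dim_\C V_P\) the \emph{rank} of \(P\). Let \(\Sph(V_P)\) be the unit sphere for an invariant Hermitian form, and put
\[L(P):=\Sph(V_P)/P\;.\]
For \(P=G_v\), this is the link of the stratum of \(V/G\) through the image of \(v\). By a theorem of Armstrong, the result of \cite{BST} says exactly that \(L(G_v)\) is simply connected whenever \(\rk G_v\geq4\); see Lemma~\ref{lem:arm}.

For a complex reflection group on its reflection representation much more is true, since the quotient is smooth and all links are spheres. Lange \cite{Lange} proved the same for the links of real rotation groups. Symplectic quotients are singular, and for symplectically irreducible groups of rank greater than four they are not even complete intersections \cite[Proposition 5.1]{BST}. So Hamm's theorem \cite{Hamm}, that a \(d\)-dimensional complete intersection has \((d-2)\)-connected link, is not available. We show that its conclusion very nearly holds all the same.

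A symplectic reflection group \(P\) is a direct product of symplectically irreducible ones. Let \(m(P)\) be the number of factors which are complex irreducible and have rank at least four. Thus \(m(P)\leq\frac14\rk P\).

\begin{theorem}\label{thm:main}
Let \(G\leq\Sp(V)\) be a symplectic reflection group and let \(G_v\) be a parabolic subgroup of rank \(d>0\). Then \(L(G_v)\) is \((d-2-m(G_v))\)-connected. If \(G\) is symplectically irreducible, then \(m(G_v)\leq1\), so that \(L(G_v)\) is \((d-3)\)-connected.
\end{theorem}

The first bound is sharp for all possible values of \(d\) and \(m\), and the second for all even \(d\geq4\); see Proposition~\ref{prop:sharp}.

The proof is given in Section~\ref{sec:proof}, except for seven primitive groups which are treated in Section~\ref{sec:prim}. Where possible, we pass to a reflection subgroup of index prime to a given prime. This device is taken from \cite[Section 5]{Lange}. The groups \(W(S_1)\), \(W(S_2)\), \(W(T)\) and \(W(U)\) are handled by separate geometric arguments.

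\begin{remark}
We use Cohen's classification, the theorem of \cite{BST}, and the lists of maximal parabolic subgroups computed there. No further computer calculation is needed, but we do not obtain the classification-free proof asked for in \cite[Remark 1.3]{BST}. The corrections to the classification in \cite{Taylor,Waldron} concern rank four, where we do not use it.
\end{remark}

Theorem~\ref{thm:main} has purely group-theoretic consequences. Let \(\Delta(P)\) be the poset of cosets \(gP'\), where \(g\in P\) and \(P'\) is a proper parabolic subgroup of \(P\), ordered by inclusion. It is connected if and only if the groups \(P'\) generate \(P\). So the theorem of \cite{BST} also says exactly that \(\Delta(G_v)\) is connected whenever \(\rk G_v\geq4\).

\begin{theorem}\label{thm:coset}
If \(G_v\) has rank \(2n>0\), then \(\Delta(G_v)\) is homotopy equivalent to a wedge of spheres of dimension \(n-1\).
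\end{theorem}

\begin{theorem}\label{thm:pres}
The group \(G_v\) has the following presentation. The generators are the reflections in \(G_v\). The relations are the identities \(s_1\cdots s_k=1\) in which \(s_1,\dots,s_k\) fix a common subspace of codimension at most four.
\end{theorem}

Both are proved in Section~\ref{sec:app}. The coset poset arises as the intersection poset of the separating variety in work of Dufresne and Jeffries \cite{DJ}. They state its shellability for linear groups all of whose stabilizers are generated by pseudo-reflections, a class which includes the complex reflection groups. We do not use that statement. For Coxeter groups the poset is studied by Douvropoulos and Josuat-Verg\`es \cite{DJV}, and Coxeter-like presentations of certain symplectic reflection groups were found by Cohen \cite{Cohen91}. Viewing the connectivity of a coset poset as a higher form of generation is due to Abels and Holz \cite{AH}.

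\section{Preliminaries}

Let \(V\) be a finite-dimensional complex symplectic vector space and \(G\leq\Sp(V)\) a finite group. Since \(G\) lies in a compact symplectic group, we may regard \(V\) as a quaternionic Hermitian space. Fixed spaces are then quaternionic subspaces. In \(V\), a \emph{line} means a quaternionic line, and the \emph{root line} of a reflection \(s\) is \((V^s)^\perp\). Dimensions of vector spaces are complex unless stated otherwise. The pointwise stabilizer \(G_X\) of a subspace \(X\) is the stabilizer of a general vector of \(X\), hence parabolic.

We write \(\mathsf C_k\), \(\mathsf D_2\), \(\mathsf T\), \(\mathsf O\), \(\mathsf I\) for the cyclic, quaternion, binary tetrahedral, binary octahedral and binary icosahedral subgroups of \(\SU(2)\). For finite groups \([K,K]\leq H\leq K\leq\SU(2)\), let \(G_n(K,H)\) be the kernel of the map \(K\wr\fS_n\to K/H\) which multiplies the \(n\) entries. It is a symplectic reflection group on \((\C^2)^n\).

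\begin{lemma}\label{lem:arm}
A non-trivial finite group \(P\leq\Sp(V)\) is generated by its proper parabolic subgroups if and only if \(L(P)\) is simply connected. Hence all parabolic subgroups of \(G\) are symplectic reflection groups if and only if \(L(P)\) is simply connected for all parabolic \(P\) of rank at least four.
\end{lemma}
\begin{proof}
The sphere \(\Sph(V_P)\) is simply connected. By \cite{Armstrong}, \(\pi_1L(P)\) is therefore the quotient of \(P\) by the subgroup generated by the elements with a fixed point on it. This is the first claim. The second follows by induction on the rank, since every non-trivial element of a group of rank two is a reflection.
\end{proof}

Fix a prime \(p\). Cohomology is sheaf cohomology with coefficients in \(\F=\F_p\). For a locally compact Hausdorff space \(Y\), put
\[\delta(Y):=\inf\{i\mid H^i_c(Y)\neq0\}\;.\]
For example, \(\delta(\R^a)=a\) and \(\delta([0,\infty))=\infty\). Since \(V_P/P\) is the open cone on \(L(P)\), we have
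\begin{equation}\label{eq:cone}
H^i_c(V_P/P)=H^i_{\{0\}}(V_P/P)=\tilde H^{i-1}(L(P))\;.
\end{equation}

\begin{lemma}\label{lem:delta}
\leavevmode
\begin{enumerate}[(i)]
\item If \(\emptyset=Y_0\subset\dots\subset Y_k=Y\) are closed, then \(\delta(Y)\geq\min_i\delta(Y_i\setminus Y_{i-1})\).
\item If \(f:Y\to B\) is continuous, then \(\delta(Y)\geq\inf_b\delta(f^{-1}(b))\).
\item We have \(\delta(Y\times Y')=\delta(Y)+\delta(Y')\).
\item If \(G\) acts on \(Y\) and \(G'\leq G\) has index prime to \(p\), then pull-back from \(Y/G\) to \(Y/G'\) is injective on cohomology, with or without compact supports.
\end{enumerate}
\end{lemma}
\begin{proof}
The first three statements follow from the exact sequence of a closed subspace, the Leray spectral sequence for \(f_!\), and the K\"unneth formula. For (iv), let \(\pi:Y\to Y/G\) be the quotient map. Averaging over \(G/G'\) splits the inclusion of \(\F=(\pi_*\F)^G\) in \((\pi_*\F)^{G'}\).
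\end{proof}

\begin{definition}
A symplectic reflection group \(G\) is \emph{good} (at \(p\)) if
\[\delta(V_G/G)\geq\rk G-m(G)\;.\]
\end{definition}

As \(V/G=V^G\times V_G/G\), this is equivalent to
\begin{equation}\label{eq:good}
\delta(V/G)\geq\dim V+\dim V^G-m(G)\;.
\end{equation}

\begin{lemma}\label{lem:artin}
Let \(Y\) be an affine variety. Suppose that every germ \((Y,y)\) is analytically isomorphic to \((V/P_y,0)\) for a good symplectic reflection group \(P_y\) with \(m(P_y)\leq1\). Then \(\delta(Y)\geq\dim V-1\).
\end{lemma}
\begin{proof}
Put \(\mathcal K=\F_Y[\dim V-1]\). By \eqref{eq:good}, \(H^j_{\{y\}}(Y,\mathcal K)\neq0\) implies \(\dim V^{P_y}\leq j\). The points satisfying this inequality form a set of dimension at most \(j\), which is empty if \(j<0\). This is the cosupport condition \(\mathcal K\in{}^pD^{\geq0}\). For such a complex on an affine variety, Artin's vanishing theorem states that \(H^j_c(Y,\mathcal K)=0\) for \(j<0\); see \cite[Section 4.1]{BBD}.
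\end{proof}

\section{Proof of the theorem}\label{sec:proof}

We show by induction on \(|G|\) that every symplectic reflection group \(G\) is good. Products of good groups are good by Lemma~\ref{lem:delta}(iii). We may therefore assume that \(G\) is symplectically irreducible on \(V=V_G\), and we write \(\dim V=2n\).

\subsection{Complex reducible groups}

Here \(V=\mathfrak h\oplus\mathfrak h^*\), and \(G\) is a complex reflection group on \(\mathfrak h\); see \cite[Section 3.1]{BST}.

\begin{proposition}
If \(G\) is complex reducible, then \(\delta(V/G)\geq2n\). Hence \(G\) is good.
\end{proposition}
\begin{proof}
The fibre of \(V/G\to\mathfrak h/G\) over the orbit of \(x\) is \(\mathfrak h^*/G_x\). By Steinberg's Theorem, \(G_x\) is a complex reflection group, so the fibre is \(\C^n\) by the Chevalley--Shephard--Todd Theorem. Now apply Lemma~\ref{lem:delta}(ii).
\end{proof}

Let \(G\) be complex irreducible from now on. If \(n=1\), then \(L(G)\) is connected, so \(\delta(V/G)\geq2\). If \(n=2\), then \(L(G)\) is simply connected by Lemma~\ref{lem:arm}, so \(\delta(V/G)\geq3\). In both cases \(G\) is good. It remains to prove \(\delta(V/G)\geq2n-1\) for \(n\geq3\).

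\subsection{Symplectically imprimitive groups}

For \(n\geq3\), such a group is conjugate to some \(G_n(K,H)\) by \cite[Theorem 2.9]{Cohen80}. The next estimate is a relative of the known connectivity bounds for reduced symmetric products \cite{Kallel}.

\begin{proposition}\label{prop:imprim}
Let \(Y\) be \((\C^2)^n\) or \((\C^2\setminus0)^n\). Then \(\delta(Y/G_n(K,H))\geq2n-1\).
\end{proposition}
\begin{proof}
For \(a\geq2\), the fibres of the projection \(\Sym^k(\R^a)\to\Sym^k(\R^{a-2})\) of symmetric powers are of the form \(\prod_i\Sym^{k_i}(\C)\cong\C^k\). Hence
\begin{equation}\label{eq:sym}
\delta(\Sym^k(\R^a))\geq2k\qquad(a\geq2)\;.
\end{equation}

Choose a cell decomposition of the closed connected \(3\)-manifold \(\Sph^3/K\) with a single vertex. Taking cones decomposes \(\C^2/K\) into a closed ray \(R\cong[0,\infty)\) and finitely many open cells \(e\) of real dimension at least two. Over each \(e\), the map \(\C^2\to\C^2/K\) is a trivial covering. Let \(\tilde R\subset\C^2\) be the preimage of \(R\).

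Let \(Y=(\C^2)^n\) and \(A=K/H\). Then \(Y/G_n(K,H)=(Y\times A)/(K\wr\fS_n)\). Partition this space according to the number \(j\) of coordinates lying over \(R\) and the numbers \(n_e\) lying over the cells \(e\). Ordering the pieces by dimension gives a filtration by closed subspaces. Since permutations act trivially on \(A\), the pieces are
\[T_j\times\prod_e\Sym^{n_e}(e)\;,\qquad T_j:=(\tilde R^j\times A)/(K\wr\fS_j)\;.\]
By \eqref{eq:sym} and Lemma~\ref{lem:delta}, it suffices to prove \(\delta(T_j)\geq2j-1\).

This is clear for \(j=0\). For \(j\geq1\), a point of \(T_j\) consists of radii \(0\leq t_1\leq\dots\leq t_j\) and an element of \(A\), which is forgotten when \(t_1=0\). Using \(t_1\) and the successive differences as coordinates, we obtain
\[T_j\cong T_1\times[0,\infty)^{j-1}\;.\]
The space \(T_1\) is the open cone on \(A\) and has no compact component. So \(\delta(T_1)\geq1\), and \(\delta(T_j)=\infty\) for \(j\geq2\).

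For \(Y=(\C^2\setminus0)^n\) the proof is the same, with \(T_1=A\times(0,\infty)\).
\end{proof}

\subsection{Symplectically primitive groups}

By \cite{Cohen80}, the remaining groups are \(W(Q)\), \(W(R)\), \(W(S_1)\), \(W(S_2)\), \(W(S_3)\), \(W(T)\) and \(W(U)\). The following lemma, proved in Section~\ref{sec:prim}, completes the induction.

\begin{lemma}\label{lem:prim}
Let \(G\) be one of these seven groups. If all symplectic reflection groups of smaller order are good, then so is \(G\).
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The group \(P=G_v\) is a symplectic reflection group by \cite{BST}, so it is good at every prime. By \eqref{eq:cone} and universal coefficients, \(\tilde H_j(L(P);\mathbb Z)=0\) for \(j\leq d-2-m(P)\). If \(d=2\), there is nothing more to prove. Otherwise \(L(P)\) is simply connected, and Hurewicz's Theorem gives the first claim.

Now let \(G\) be symplectically irreducible and \(P\neq G\). If \(G\) is complex reducible, then \(m(P)=0\). If \(d\leq6\), then \(m(P)\leq1\) trivially. Otherwise \(G\) is \(G_n(K,H)\) or \(W(U)\). In the first case, \(P\) is a product of one group \(G_{n_0}(K,H)\) and symmetric groups \cite[proof of Proposition 3.4]{BST}. In the second case, \(P\) is in the list in Section~\ref{subsec:data}. Both times \(m(P)\leq1\).
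\end{proof}

\subsection{Sharpness}

\begin{proposition}\label{prop:sharp}
Let \(P=G_2(\mathsf D_2,\mathsf C_2)^m\times\mathsf C_2^a\), of rank \(d=4m+2a>0\). Then \(m(P)=m\) and \(\tilde H^{d-1-m}(L(P);\F_2)\neq0\). For \(m=1\), the group \(P\) is parabolic in the symplectically irreducible group \(G_{2+2a}(\mathsf D_2,\mathsf C_2)\).
\end{proposition}
\begin{proof}
Take \(p=2\). The group \(G=G_2(\mathsf D_2,\mathsf C_2)\) is extraspecial of order \(32\) and complex irreducible. It has ten reflections, in five conjugacy classes \(\{s,-s\}\). So the singular set \(Z\) of \(L=L(G)\) consists of five disjoint connected \(3\)-manifolds, with transversal slice \(\C^2/\mathsf C_2\). As \(L(\mathsf C_2)=\R\mathbb P^3\), this gives \(H^2_Z(L)=\F_2^5\). On the other hand, \(\pi_1(L\setminus Z)=G\), so \(H^1(L\setminus Z)=\F_2^4\). The exact sequence
\[H^1(L\setminus Z)\to H^2_Z(L)\to H^2(L)\]
shows that \(H^2(L)\neq0\). Thus \(\delta(\C^4/G)=3\), while \(\delta(\C^2/\mathsf C_2)=2\). By Lemma~\ref{lem:delta}(iii), \(\delta(V_P/P)=d-m\).

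For the last claim, take the stabilizer of \((0,0,v_1,v_1,\dots,v_a,v_a)\), where the \(v_i\in\C^2\) have distinct non-zero lengths.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Parabolic cosets}

Let \(G\) be a symplectic reflection group of rank \(2n\), with \(V^G=0\). Let \(\mathcal P\) be the poset of its proper parabolic subgroups, which is closed under intersection. Let \(\hat G\) be the colimit of the groups in \(\mathcal P\). If \(n\geq2\), then \(\hat G\to G\) is onto, \(\Delta(G)\) is connected, and
\begin{equation}\label{eq:tits}
\pi_1\Delta(G)\cong\ker(\hat G\to G)\;;
\end{equation}
see \cite[Proposition II.12.20]{BH} and \cite[Section 2]{AH}.

\begin{proof}[Proof of Theorem~\ref{thm:coset}]
We may assume \(G_v=G\). Since \(\Delta=\Delta(G)\) has dimension at most \(n-1\), we must show that it is \((n-2)\)-connected. This is clear for \(n\leq2\). Let \(n\geq3\) and argue by induction on \(n\).

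\emph{Step 1: the fundamental group is abelian.}
Each reflection \(s\) has a canonical lift \(\hat s\in\hat G\), and these lifts generate \(\hat G\) by \cite{BST}. Any two reflections \(s,t\) lie in a parabolic subgroup of rank at most four, which is proper. So \(\hat t\hat s\hat t^{-1}\) is the lift of \(tst^{-1}\). Hence the conjugation action of \(\hat G\) on its generators factors through \(G\), and the kernel in \eqref{eq:tits} is central. It now suffices to show that \(\tilde H^b(\Delta)=0\) for \(b\leq n-2\) and every prime \(p\).

\emph{Step 2: a resolution.}
Consider contravariant functors from \(\mathcal P\) to finite-dimensional \(\F\)-vector spaces. Write \(\F_{\geq P}\), \(\F_{\leq P}\), \(\F_{<P}\) and \(\F_{=P}\) for the functors which are constant equal to \(\F\) on the indicated subset and zero elsewhere. The \(\F_{\leq P}\) are projective, and the \(\F_{\geq P}\) are the indecomposable injectives.

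Let \(M(P)\) be the space of functions \(G/P\to\F\). The standard complex computing \(\varprojlim^*M\) is the cochain complex of \(\Delta\). In the same way, \(\Ext^*(\F_{<P},M)\) is the cohomology of \([G:P]\) disjoint copies of \(\Delta(P)\). The exact sequence \(0\to\F_{<P}\to\F_{\leq P}\to\F_{=P}\to0\) then gives
\[\Ext^j(\F_{=P},M)\cong\tilde H^{j-1}(\Delta(P))^{[G:P]}\;,\]
where \(\tilde H^{-1}(\emptyset)=\F\). By induction this vanishes unless \(\rk P=2j\). So in the minimal injective resolution \(I^\bullet\) of \(M\), the term \(I^j\) is a sum of functors \(\F_{\geq P}\) with \(\rk P=2j\).

Our functors are the sheaves on \(\mathcal P\) for the topology whose open sets are the lower sets. Pull them back to \(\Sph=\Sph(V)\) along the continuous map \(x\mapsto G_x\). We obtain a resolution \(\mathcal M\to\mathcal I^\bullet\), in which \(\mathcal I^j\) is a sum of constant sheaves on spheres \(\Sph(X)\), with \(X\) of quaternionic codimension \(j\). These spheres are non-empty and connected, so \(\Gamma(\mathcal I^\bullet)=\varprojlim I^\bullet\) computes \(H^*(\Delta)\).

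\emph{Step 3: fibre powers.}
Let
\[X_a:=\{(x_0,\dots,x_a)\in\Sph^{a+1}\mid Gx_0=\dots=Gx_a\}\;.\]
The direct image of \(\F\) under the finite map \(x_0:X_1\to\Sph\) is \(\mathcal M\). Indeed, both are the subsheaf of the constant sheaf of functions on \(G\) whose stalk at \(x\) consists of the functions on \(G/G_x\). Hence \(H^*(X_a)=H^*(\Sph,\mathcal M^{\otimes a})\).

The sheaf \(\mathcal M^{\otimes a}\) is resolved by \((\mathcal I^\bullet)^{\otimes a}\). For \(j\leq n-1\), the term of degree \(j\) is a sum of constant sheaves on intersections of spheres, each of which is a sphere of dimension at least \(4(n-j)-1\). This has two consequences. First,
\(\Gamma(\mathcal I^\bullet)^{\otimes a}\to\Gamma((\mathcal I^\bullet)^{\otimes a})\)
is an isomorphism in degrees at most \(n-1\). Second, the higher cohomology of these spheres contributes only in total degree greater than \(n\). Therefore
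\begin{equation}\label{eq:kun}
H^b(X_a)\cong\big(H^*(\Delta)^{\otimes a}\big)^b\qquad(b\leq n-2)\;,
\end{equation}
where the \(k\)-th factor is pulled back along \((x_0,x_k):X_a\to X_1\).

\emph{Step 4: descent.}
The proper surjection \(\Sph\to L(G)\) gives a spectral sequence
\(E_1^{a,b}=H^b(X_a)\Rightarrow H^{a+b}(L(G))\); see \cite[Section 5.3]{Deligne}. Suppose that \(A:=\tilde H^i(\Delta)\neq0\) for some \(i\leq n-2\), and take \(i\) minimal. Then \(i\geq1\).

By \eqref{eq:kun}, we have \(E_2^{a,0}=0\) for \(a>0\), and the rows \(0<b<i\) vanish. Row \(i\) begins \(0\to A\to A\oplus A\). The degeneracies \((x,y)\mapsto(x,x,y)\) and \((x,y)\mapsto(x,y,y)\) send \((\alpha,\beta)\in A\oplus A\) to \(\beta\) and \(\alpha+\beta\). So the normalized complex of this row vanishes in degree two, and \(E_2^{1,i}=A\). No later differential can affect this term. Hence \(H^{i+1}(L(G))\neq0\), with \(i+1\leq n-1\). This contradicts Theorem~\ref{thm:main}, because \(2n-2-m(G)\geq n-1\).
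\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pres}]
The group \(G_v\) is generated by its reflections, so the claim is clear in rank at most four. In higher rank, \(G_v\) is the colimit of its proper parabolic subgroups, by Theorem~\ref{thm:coset} and \eqref{eq:tits}. These have the stated presentations by induction, and the inclusions between them send generators to generators. The colimit is therefore presented by the union of these presentations.
\end{proof}

\begin{remark}
Theorem~\ref{thm:coset} does not follow formally from connectedness and the local structure of the poset. If \(n\geq3\) and \(-1\in G\), then \(\Delta(G)/\{\pm1\}\) is connected and has the same upper and lower intervals as \(\Delta(G)\), but it is not simply connected.
\end{remark}

\subsection{Hyperplane sections}

With rational coefficients, the Lefschetz hyperplane theorem holds for all quotient singularities. For those considered here it holds integrally, with the loss of one degree.

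\begin{corollary}
Let \(Y\) be a projective variety of dimension \(d\), locally analytically isomorphic to open subsets of quotients \(\C^d/G\) by symplectically irreducible symplectic reflection groups. Then \(H_i(Y,D;\mathbb Z)=0\) for every hyperplane section \(D\) and all \(i\leq d-2\).
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}, Lemma~\ref{lem:artin} applies to \(Y\setminus D\). So \(H^i(Y,D;\F_p)=H^i_c(Y\setminus D;\F_p)\) vanishes for \(i\leq d-2\) and all \(p\).
\end{proof}

\section{Explicit results on symplectically primitive groups}\label{sec:prim}

We prove Lemma~\ref{lem:prim}, keeping its hypothesis throughout. We must show that \(\delta(V/G)\geq\dim V-1\).

\subsection{The groups}\label{subsec:data}

We take the following from \cite[Tables II and III]{Cohen80}.
\[
\begin{array}{c|c|l|l}
G&\dim V&|G|&\\ \hline
W(Q)&6&2^6\cdot3^3\cdot7&\cong\mathsf C_2\times\SU_3(3)\\
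W(R)&6&2^8\cdot3^3\cdot5^2\cdot7&\cong2.J_2\\
W(S_1)&8&2^8\cdot3^3&36\text{ reflections}\\
W(S_2)&8&2^{10}\cdot3^4&\\
W(S_3)&8&2^{13}\cdot3^4\cdot5&\cong(\mathsf D_2\circ\mathsf D_2\circ\mathsf D_2).\Omega_6^-(2)\\
W(T)&8&2^8\cdot3^4\cdot5^3&\\
W(U)&10&2^{11}\cdot3^5\cdot5\cdot11&\cong\mathsf C_2\times\SU_5(2),\ 165\text{ reflections}
\end{array}
\]
All their reflections have order two. We also need the following lists of the types of maximal parabolic subgroups, from \cite[Section 7.2]{BST}.
\[
\begin{array}{c|l}
W(Q)&G(3,3,2),\ G(4,2,2)=G_2(\mathsf C_4,\mathsf C_2)\\
W(R)&G(3,3,2),\ G(5,5,2),\ G_2(\mathsf D_2,\mathsf C_2)\\
W(S_1)&\mathsf C_2^3,\ G(2,2,3),\ G(3,3,3)\\
W(S_3)&\mathsf C_2\times G(3,3,2),\ G(2,2,3),\ G(3,3,3),\ G_3(\mathsf D_2,\mathsf C_2)\\
W(U)&\mathsf C_2\times G(2,2,3),\ \mathsf C_2\times G(3,3,3),\ \fS_5,\ G(3,3,4),\ W(S_1)
\end{array}
\]
The parabolic subgroups of type \(W(S_1)\) in \(W(U)\) are the pointwise stabilizers of the root lines. Facts on conjugacy classes of simple groups are from \cite{Atlas}.

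\begin{lemma}\label{lem:red}
The group \(G\) is good in each of the following cases.
\begin{enumerate}[(i)]
\item It has a proper reflection subgroup \(G'\) of index prime to \(p\) with \(m(G')\leq1\).
\item The pair \((G,p)\) is \((W(Q),7)\), \((W(R),7)\), \((W(S_3),5)\) or \((W(U),11)\).
\end{enumerate}
\end{lemma}
\begin{proof}
Case (i) follows from Lemma~\ref{lem:delta}(iv) and \eqref{eq:good} for \(G'\).

In case (ii), a Sylow \(p\)-subgroup \(C\) has order \(p\). It acts freely on \(\Sph(V)\), by the lists above. Let \(N\) be its normalizer, and let \(e\) be the order of the group of automorphisms of \(C\) induced by \(N\). For \(j<2\dim V-1\) we have \(H^j(\Sph(V)/N)=H^j(C)^N\), which vanishes for \(0<j<2e-1\). The four simple groups have \(2,1,1,2\) classes of elements of order \(p\) respectively. So \(e=3,6,4,5\), since by the Frattini argument \(e\) is unchanged on factoring out a normal \(2\)-subgroup. In each case \(2e\geq\dim V\), and \(\delta(V/G)\geq\delta(V/N)\geq\dim V\).
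\end{proof}

Taking \(G'=1\) in (i) disposes of the primes not dividing \(|G|\).

\subsection{The groups \texorpdfstring{\(W(Q)\) and \(W(R)\)}{W(Q) and W(R)}}

We apply Lemma~\ref{lem:red}(i) at the remaining primes. In dimension six the condition \(m(G')\leq1\) is automatic. The subgroups we construct permute three orthogonal lines, so they are proper.

\emph{The prime \(2\).}
Let \(K=\mathsf C_4\) for \(W(Q)\) and \(K=\mathsf D_2\) for \(W(R)\). The group \(G_2(K,\mathsf C_2)\) has order \(4|K|\) and is abelian modulo \(\pm1\). It therefore permutes the two eigenlines of each of its reflections.

Choose a line \(\ell_1\) with \(G_{\ell_1}\) of this type. Let \(\ell_2,\ell_3\) be its coordinate lines and \(s_2,s_3\) the corresponding reflections. As \(-1\in G\), the reflection \(s_1=-s_2s_3\) lies in \(G\). The parabolic subgroup \(G_{\ell_2}\) contains \(s_1\) and \(s_3\). It is thus maximal, of order divisible by four, and so again of type \(G_2(K,\mathsf C_2)\). Hence \(G'=\langle G_{\ell_1},G_{\ell_2}\rangle\) permutes the three lines. The setwise stabilizer of \(\ell_2\) in \(G'\) contains \(G_{\ell_2}\), and induces on \(\ell_2\) a group containing \(K\). So \(|G'|\) is divisible by \(4|K|^2\). This is \(2^6\) or \(2^8\) respectively, as required.

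\emph{The prime \(3\), and the prime \(5\) for \(W(R)\).}
Every proper parabolic subgroup of order divisible by \(p\) is a dihedral group \(G(p,p,2)\). Take one such group \(D\), a reflection \(s\in D\), and the subgroup \(C\leq D\) of order \(p\). The group \(N=N_G(C)\) normalizes \(D=G_{V^C}\), so \(s\) has exactly \(p\) conjugates in \(N\). As \(C\) is not a Sylow subgroup of \(G\), the order of \(N\) is divisible by \(p^2\). Hence some \(y\in N\) of order \(p\) commutes with \(s\), and \(E=\langle C,y\rangle\) is elementary abelian of order \(p^2\).

Decompose \(V=\ell_1\oplus\ell_2\oplus\ell_3\) into orthogonal \(E\)-stable lines. The group \(E\) acts on \(\ell_i\) through a cyclic group, so the kernel \(E_i\) of this action is non-trivial. Hence \(G_{\ell_i}\) is of type \(G(p,p,2)\), \(|E_i|=p\), and \(V^{E_i}=\ell_i\). Since \(E\) normalizes \(G_{\ell_i}\) and has index two in \(EG_{\ell_i}\), the group \(G_{\ell_i}\) normalizes \(E\).

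Thus \(G'=\langle G_{\ell_1},G_{\ell_2},G_{\ell_3}\rangle\) contains \(E=E_1E_2\) as a normal subgroup. It permutes the \(\ell_i\), because these are the non-zero fixed spaces of the subgroups of order \(p\) of \(E\). Each \(G_{\ell_i}\) is symplectically irreducible on \(\ell_i^\perp\), so it swaps the other two lines. Therefore \(G'/E\) maps onto \(\fS_3\), and \(6p^2\) divides \(|G'|\). The index of \(G'\) is then prime to \(p\).

\subsection{The groups \texorpdfstring{\(W(S_1)\), \(W(S_2)\) and \(W(T)\)}{W(S1), W(S2) and W(T)}}\label{subsec:tensor}

We use a tensor model, suggested by Cohen's description of \(W(T)\) in terms of a central product of three binary icosahedral groups.

Let \(K\in\{\mathsf T,\mathsf O,\mathsf I\}\) and \(K'=[K,K]\). The group \(G_3(K,K')\) acts on \(V=\C^2\otimes\C^2\otimes\C^2\), preserving the product of the three symplectic forms. The kernel is
\[Z_0=\{(\epsilon_1,\epsilon_2,\epsilon_3)\in\{\pm1\}^3\mid\epsilon_1\epsilon_2\epsilon_3=1\}\;.\]
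Let \(\Gamma(K)\) be the image. For \(n\geq2\), the group \(G_n(K,K')\) is the normal closure of a transposition in \(K\wr\fS_n\). A transposition acts on \(V\) as a reflection, with root line \(\bigwedge^2\C^2\otimes\C^2\). So \(\Gamma(K)\) is a symplectic reflection group, and it is complex irreducible because it contains \(\mathsf D_2^{\otimes3}\).

Its order is \(24\cdot288\), \(24\cdot3456\) or \(24\cdot108000\). A complex irreducible group \(G_4(K_1,H_1)\) has order \(24|K_1|^3|H_1|\), with \(K_1\) non-abelian and hence of order divisible by four. The only numerical match is \(|K_1|=12\), \(|H_1|=2\), which violates \([K_1,K_1]\leq H_1\). So \(\Gamma(K)\) is symplectically primitive. Comparing orders, \(\Gamma(\mathsf T)\), \(\Gamma(\mathsf O)\), \(\Gamma(\mathsf I)\) are conjugate to \(W(S_1)\), \(W(S_2)\), \(W(T)\).

Let \(G=\Gamma(K)\). By the classification of \(2\times2\times2\) tensors \cite[Chapter 14, Example 4.5]{GKZ}, \(V\) has a \(G\)-stable filtration by closed subsets with the following successive differences:
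\begin{itemize}
\item the cone \(O_0\) of decomposable tensors;
\item the set \(O_1\) of tensors \(b\otimes a\), with \(b\in\C^2\otimes\C^2\) of rank two and \(a\neq0\), together with their images under \(\fS_3\);
\item the \(\SL_2(\C)^3\)-orbit \(O_2\) of \(w=e_2e_1e_1+e_1e_2e_1+e_1e_1e_2\), where we omit tensor signs;
\item the set \(O_3\) on which Cayley's hyperdeterminant does not vanish.
\end{itemize}
By Lemma~\ref{lem:delta}(i), it suffices to show \(\delta(O_i/G)\geq7\) for each \(i\).

\subsubsection{The piece \(O_0\)}
We recall Klein's description of the semi-invariants of \(K\); see \cite[Chapter 4]{Springer}. The group \(K/\{\pm1\}\) has three non-regular orbits on \(\mathbb P^1\). They are cut out by binary forms \(f_1,f_2,f_3\) and have stabilizers of orders \(r_1,r_2,r_3\). The \(f_i^{r_i}\) are pairwise independent elements of a two-dimensional space \(E\) of semi-invariants, which defines the quotient map \(\mathbb P^1\to\mathbb P^1/K\). The non-zero spaces \(R_\lambda\) of semi-invariants of a given degree and character are the spaces
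\[f_1^{a_1}f_2^{a_2}f_3^{a_3}\Sym^cE\qquad(0\leq a_i<r_i,\ c\geq0)\;,\]
each occurring once.

The coordinate ring of \(O_0\) is \(\bigoplus_k\C[x,y]_k^{\otimes3}\), and its ring of \(G\)-invariants is \(\bigoplus_\lambda(R_\lambda^{\otimes3})^{\fS_3}\). Put \(F_i=f_i^{\otimes3}\). The invariant ring is then free, on the monomials \(F_1^{a_1}F_2^{a_2}F_3^{a_3}\) with \(0\leq a_i<r_i\), over
\[B=\bigoplus_c\big((\Sym^cE)^{\otimes3}\big)^{\fS_3}\;.\]
By the fundamental theorem on symmetric functions, \(B\) is the polynomial ring on the four-dimensional space \((E^{\otimes3})^{\fS_3}\). The \(F_i^{r_i}\) are linearly independent elements of this space. Complete them to a basis by \(F_4\). Then the invariant ring is the polynomial ring \(\C[F_1,F_2,F_3,F_4]\), and \(\delta(O_0/G)=8\).

\subsubsection{The piece \(O_1\)}
The group \(G\) permutes the three components of \(O_1\) transitively. Let \(\Gamma_1\leq G_3(K,K')\) be the stabilizer of the third tensor factor, and let \(\Sigma\subset\C^2\otimes\C^2\) be the quadric \(\det b=1\). A tensor \(b\otimes a\) can be normalized so that \(b\in\Sigma\). This is unique up to \((b,a)\mapsto(-b,-a)\), which is the action of \((1,-1,-1)\in\Gamma_1\). So
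\[O_1/G\cong\R\times(\Sigma\times\Sph^3)/\Gamma_1\;.\]
The second factor maps to \(\Sph^3/K\) with fibres \(\Sigma/G_2(K,K')\). On \(\C^2\otimes\C^2\), the group \(G_2(K,K')\) is generated by conjugates of the transposition, so it acts as a complex reflection group. It contains \(-1\), so the quadratic invariant \(\det\) may be taken as a basic invariant. The fibres are therefore \(\C^3\), and \(\delta(O_1/G)\geq1+6\).

\subsubsection{The piece \(O_2\)}
Contracting one factor of \(w\) with a linear form \(\phi\) gives a matrix of determinant \(-\phi(e_1)^2\). So the stabilizer of \(w\) in \(\SL_2(\C)^3\) preserves \(\C e_1\) in each factor. Comparing coefficients, it is the product of \(Z_0\) with the group of triples of unipotent maps \(e_2\mapsto e_2+t_ie_1\) satisfying \(t_1+t_2+t_3=0\).

For \(a\in\C^2\setminus0\), let \(a^\dagger\) be the vector Hermitian-orthogonal to \(a\) with \(\det(a,a^\dagger)=1\). Every element of \(\SL_2(\C)\) has columns \((a,a^\dagger+ta)\) for unique \(a\) and \(t\). It follows that
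\[(a_1,a_2,a_3,t)\mapsto a_1^\dagger a_2a_3+a_1a_2^\dagger a_3+a_1a_2a_3^\dagger+t\,a_1a_2a_3\]
is a homeomorphism \(\big((\C^2\setminus0)^3/Z_0\big)\times\C\to O_2\). It is equivariant for \(\SU(2)\wr\fS_3\), acting trivially on \(\C\). Proposition~\ref{prop:imprim} gives \(\delta(O_2/G)\geq5+2\).

\subsubsection{The piece \(O_3\)}
The variety \(O_3/G\) is affine. The stabilizers of points of \(O_3\) are proper parabolic subgroups. They are reflection groups by \cite{BST}, hence good, and they have \(m\leq1\) because their rank is at most six. Lemma~\ref{lem:artin} gives \(\delta(O_3/G)\geq7\).

\subsection{The group \texorpdfstring{\(W(S_3)\)}{W(S3)}}

For \(p=2\) and \(p=3\) it suffices, by Lemma~\ref{lem:red}(i), to embed \(G_4(\mathsf D_2,\mathsf C_2)\) and \(\Gamma(\mathsf O)\) in \(G\) as reflection subgroups. Their orders are \(2^{13}\cdot3\) and \(2^{10}\cdot3^4\).

All three groups have a normal extraspecial subgroup \(E\cong\mathsf D_2\circ\mathsf D_2\circ\mathsf D_2\). In \(\Gamma(\mathsf O)\) it is \(\mathsf D_2^{\otimes3}\). In \(G_4(\mathsf D_2,\mathsf C_2)\) it is generated by the matrices \(\diag(q,q,q,q)\) with \(q\in\mathsf D_2\), the even sign changes, and the Klein four-group in \(\fS_4\); this subgroup is normalized by \(\fS_4\) and by the \(\diag(q,q^{-1},1,1)\).

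The group \(E\) has a unique faithful representation of dimension eight, and it is irreducible. So after conjugation the three copies of \(E\) coincide, and the normalizer of \(E\) in \(\Sp(V)\) is finite. The reflections in this normalizer generate a group containing all three groups. It is symplectically primitive, since it contains \(W(S_3)\). As \(W(S_3)\) is the largest such group of rank eight, it equals \(W(S_3)\).

\subsection{The group \texorpdfstring{\(W(U)\)}{W(U)}}

The group \(\SU_5(2)\) has two classes of involutions, of sizes \(165\) and \(2970\), the first being the transvections. So the reflections of \(G\) map bijectively to the transvections and form a single conjugacy class.

\subsubsection{The primes \(3\) and \(5\)}
The monomial subgroup \(3^4\rtimes\fS_5\) of \(\SU_5(2)\) has order \(2^3\cdot3^5\cdot5\). It is generated by the conjugates of a transposition, and these are transvections. The corresponding reflections generate a proper subgroup \(G'\) of index prime to \(15\). They are conjugate in \(G'\), so \(G'\) has a single irreducible factor. Lemma~\ref{lem:red}(i) applies.

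\subsubsection{The prime \(2\)}
Put \(L=L(G)\). We must show that \(H^j(L)=0\) for \(1\leq j\leq7\).

We first note two properties of \(W(S_1)=\Gamma(\mathsf T)\). The root line \(\bigwedge^2\C^2\otimes\C^2\) has \(12\cdot3=36\) images under the elements \((k,1,k^{-1})\) and \(\fS_3\), so all root lines are conjugate. Moreover, the elements \((k,k,k)\) induce the group \(\mathsf T\) on this line.

Let \(r\) be a root line of \(G\), with reflection \(s_r\) and setwise stabilizer \(N\). The root lines orthogonal to \(r\) are those of \(G_r\cong W(S_1)\), so they form one \(G_r\)-orbit. Let \(r'\) be one of them. The group \(N/G_r\) induced on \(r\) has order \(|G|/(165\,|G_r|)=24\), and \(N\cap G_{r'}\) already induces \(\mathsf T\) on \(r\). Hence
\begin{equation}\label{eq:N}
N/G_r=\mathsf T\;,\qquad N=G_r\,(N\cap G_{r'})\;.
\end{equation}
The same holds with \(r\) and \(r'\) exchanged.

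Let \(G_0=G_r\times\langle s_r\rangle\) and \(G'\) be the preimages in \(N\) of \(\mathsf C_2\) and \(\mathsf D_2\). Then \([G:G']=495\) is odd, and \(A=G'/G_0\) acts on \(Y=\Sph(V)/G_0\). As \(G_0\) is good and \(m(G_0)=1\), we have
\begin{equation}\label{eq:Y}
\tilde H^j(Y)=0\qquad(j\leq7)\;.
\end{equation}
Let \(F\subset Y\) and \(Z\subset L\) be the images of \(\Sph(r')\). By \eqref{eq:N}, the group \(A\) fixes \(F\) pointwise, and \(F\to Z\cong\Sph^3/\mathsf T\) is a homeomorphism.

\emph{Step 1: the group \(A\) acts freely on \(Y\setminus F\).}
Suppose that \(g\in G'\setminus G_0\) fixes \(x\in\Sph(V)\). Then \(g\) acts on \(r\) with order four, so \(x\perp r\) and \(s_r\in G_x\). Suppose that \(G_x\) is not of type \(W(S_1)\). By the lists for \(W(U)\) and \(W(S_1)\), it then lies in a complex reflection group defined over \(\mathbb Q(\sqrt{-3})\). In such a group, an element commuting with \(s_r\) multiplies a root of \(s_r\) by a root of unity of that field. So \(g\) acts on \(r\) with order dividing six, a contradiction. Therefore \(x\) lies on a root line orthogonal to \(r\), and its image lies in \(F\).

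\emph{Step 2: removing most of \(Z\).}
Choose an open ball \(B\subset Z\) and put \(L'=L\setminus(Z\setminus B)\). Along \(Z\), the space \(L\) is locally the product of \(\R^3\) and \(\C^8/W(S_1)\). Since \(W(S_1)\) is good, the local cohomology sheaves \(\mathcal H^b_Z\) are local systems on \(Z\) which vanish for \(b<7\). As \(Z\) is connected, \(H^0(Z,B;\mathcal H^7_Z)=0\). The spectral sequence
\[H^a(Z,B;\mathcal H^b_Z)\Rightarrow H^{a+b}(L,L')\]
shows that \(H^j(L)\to H^j(L')\) is injective for \(j\leq7\). Let \(Y'\subset Y\) be the preimage of \(L'\). By Lemma~\ref{lem:delta}(iv), the composite
\begin{equation}\label{eq:inj}
H^j(L)\to H^j(Y/A)\to H^j(Y'/A)
\end{equation}
is then injective for \(j\leq7\).

\emph{Step 3: the second map in \eqref{eq:inj} is zero for \(1\leq j\leq7\).}
By Step 1, the map from the Borel construction of \(Y\) to \(Y/A\) has contractible fibres away from \(F\). Over \(F\) it is the projection \(F\times BA\to F\). Writing \(C^*(F)=H^*(F)\otimes\tilde H^*(BA)\), we get an exact sequence
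\[H^{j-1}_A(Y)\to C^{j-1}(F)\xrightarrow{\ \partial\ }H^j(Y/A)\to H^j_A(Y)\to C^j(F)\;,\]
compatible with restriction to \(Y'\). For \(1\leq j\leq7\), \eqref{eq:Y} gives \(H^j_A(Y)=H^j(BA)\). As \(F\) is connected, this group maps isomorphically onto the summand \(H^0(F)\otimes H^j(BA)\) of \(C^j(F)\). Hence, in this range, every class in \(H^j(Y/A)\) has the form \(\partial\eta\) with \(\eta\in H^{>0}(F)\otimes\tilde H^*(BA)\). But \(F\cap Y'\cong B\) is contractible, so \(\eta\) restricts to zero there.

Thus \eqref{eq:inj} is both injective and zero, and \(H^j(L)=0\) for \(1\leq j\leq7\). This completes the proof of Lemma~\ref{lem:prim}. \qed

\end{document}
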